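\documentclass[a4paper,12pt]{article}
\usepackage[top=3.0cm,bottom=3.0cm,left=3.0cm,right=2.0cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Exact entropic index and fractal dimension of Yang-Mills cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropic index of Yang-Mills fields has so far been obtained by matching a postulated $q$-exponential vertex to the one-loop beta function, which gives $q=8/7$ for QCD. We derive the index from the collinear evolution equations of the theory. The Tsallis entropy of the hadrons in a jet of hard scale $Q$ is extensive in $\ln Q$ for exactly one $q$, at which the leading anomalous dimension of spin $1+q$ equals the first coefficient of the beta function. Given collinear factorization, this holds to all orders in the coupling and for the whole event-by-event distribution of the entropy. The index depends neither on the renormalization scheme nor on hadronization. The same index fixes the power law of the parton energy distribution, averaged over the layers of the fractal, in almost every event. We also obtain the Hausdorff dimension $D$ of the energy flow in closed form, and show that the energy of a jet is carried by $(\ln Q)^{D+o(1)}$ hadrons. Every pure gauge theory has $q\simeq0.544$ and $D=(24\pi^2-65)/132$. For QCD with six flavors, $q\simeq0.630$ and $D=(72\pi^2-140)/357$.
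\end{abstract}

\section{Main}

When a system is built by repeating one rule at finer and finer scales, its Boltzmann-Gibbs entropy need not be proportional to its size. The non additive entropy of Tsallis~\cite{Tsallis} may restore that proportionality for one value of its parameter $q$, and this requirement defines the entropic index of the system~\cite{TGS}. The index has been calculated from a microscopic theory in few cases. The best known is that of critical quantum chains, where it is a function of the central charge~\cite{Caruso}.

Yang-Mills fields are natural candidates for such a calculation, because a parton resolves into partons that obey the same rule. Deppman, Meg\'ias and Menezes~\cite{DMM1,DMM2} argued that the resulting fractal has a scale independent energy distribution of $q$-exponential form, with $1/(q-1)=\beta_0$, the first coefficient of the beta function. For QCD they found $q=8/7$ and a fractal dimension $0.69$, and that index remains in use~\cite{Dep26,DBRWW}. The argument is heuristic: the $q$-exponential follows from a statistical ansatz, is then adopted as a vertex, and is matched to QCD at one loop. The result also depends on a convention. Multiplying the generators by $c$ and dividing the coupling by $c$ leaves the theory unchanged, but multiplies $\beta_0$ by $c^2$.

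In this work we calculate the entropic index, the scale independent energy distribution and the fractal dimension with no statistical ansatz. The index is indeed fixed by the field theory parameters, as proposed in Ref.~\cite{DMM1}, but by a different equation. That equation is invariant under the rescaling above and receives no correction from higher loops. We reach it in two independent ways, from the entropy and from the energy distribution.

The description of a jet as a branching process goes back to the jet calculus~\cite{KUV}. Multifractal exponents for the multiplicity in angular cells were obtained in the double logarithmic approximation and with corrections to it~\cite{OW,DD,BMP}, and they depend on the value of the coupling. An entropy of jets, different from the one used here, was introduced in Ref.~\cite{NW}. The growth of the mean of the sums $Z_s$ defined below is the classical scaling violation of fragmentation functions~\cite{DGLAP}. The evolution of their distribution was formulated and studied in Ref.~\cite{Elder}, and the structure of such non linear equations beyond leading order was worked out in Refs.~\cite{Jaarsma,Chen}. We take these equations as given. To our knowledge, the equation for the index, the limit law at all orders, and the relation of both to the energy distribution are new. The probabilistic tools that we adapt are credited in the Method section, which contains the proofs.

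Consider a simple gauge group with $N_f$ Dirac fermions in a representation with Casimir $C_F$ and index $T_F$, at energies far above all masses. With $a=\alpha_s/4\pi$ and $L=\ln(Q^2/\Lambda^2)$,
\begin{equation}
 \frac{da}{dL}=-\beta_0a^2+O(a^3)\,,\qquad \beta_0=\frac{11}{3}C_A-\frac43T_FN_f>0\,.
\end{equation}
The hadrons of a jet with hard scale $Q$ carry energy fractions $x_i$, with $\sum_ix_i=1$. We take $x_i$ as the probability of finding a given unit of energy in hadron $i$. The Tsallis entropy of order $s>0$ of the event is then
\begin{equation}
 S_s=\frac{Z_s-1}{1-s}\,,\qquad Z_s=\sum_ix_i^s\,,
\end{equation}
and $S_1=-\sum_ix_i\ln x_i$. The size of the system is $L$, which is proportional to its length in rapidity and to the number of layers of the fractal.

The layer at scale $\mu$ is labelled by
\begin{equation}
 \xi=\frac{1}{\beta_0}\ln\frac{a(\mu)}{a(Q)}\,.\label{xi}
\end{equation}
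At leading order, gluons ($g$) and fermions ($f$) split independently into energy fractions $z$ and $1-z$, with the following rates per unit of $\xi$ and of $z$~\cite{DGLAP}:
\begin{gather}
 K_{g\to gg}=2C_A\left[\frac{z}{1-z}+\frac{1-z}{z}+z(1-z)\right],\nonumber\\
 K_{g\to ff}=2N_fT_F\left[z^2+(1-z)^2\right],\qquad K_{f\to fg}=2C_F\frac{1+z^2}{1-z}\,.\label{K}
\end{gather}
We call this branching process the {\it cascade}. Higher orders are suppressed by $a(\mu)$, so the cascade is what remains of the evolution when $Q\to\infty$ at fixed $\xi$. Its partons can be observed as subjets~\cite{DDSS}. The anomalous dimensions of spin $1+s$, with rows and columns ordered as $(g,f)$, are
\begin{equation}
 \Gamma(s)=\begin{pmatrix}\beta_0-4C_Ah(s)&\dfrac{4N_fT_F(s^2+3s+4)}{(s+1)(s+2)(s+3)}\\[3mm]
 \dfrac{2C_F(s^2+3s+4)}{s(s+1)(s+2)}&-2C_F\ell(s)\end{pmatrix},\label{Gamma}
\end{equation}
where, in terms of the harmonic number $H(x)=\int_0^1dz\,(1-z^x)/(1-z)$,
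\begin{align}
 h(s)&=H(s+1)-\frac{1}{s(s+1)}-\frac{1}{(s+2)(s+3)}\,,\nonumber\\
 \ell(s)&=2H(s+1)-\frac32-\frac{1}{(s+1)(s+2)}\,.
\end{align}
For $N_f=0$ only the first entry is kept. We denote the largest eigenvalue by $\gamma(s)$, and write $\Delta(s)=\gamma(s)/\beta_0$ and $\alpha_s^*=-\Delta'(s)$.

The entropic index is the unique positive solution of
\begin{equation}
 \gamma(q)=\beta_0\,,\label{index}
\end{equation}
and it lies between $0$ and $1$. Explicitly,
\begin{equation}
 C_Ah(q)\left[\beta_0+2C_F\ell(q)\right]=\frac{2N_fT_FC_F\,(q^2+3q+4)^2}{q(q+1)^2(q+2)^2(q+3)}\,.\label{explicit}
\end{equation}
In a pure gauge theory this reduces to $h(q)=0$, whatever the group. Three results support this identification. The statements about hadrons assume collinear factorization, in the form given in the Method section, with arbitrary higher order coefficients and arbitrary non perturbative input. The statements about the cascade need no assumption beyond Eq.~(\ref{K}).

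{\it (i) The entropy is extensive for this index and for no other.} For a jet initiated by a parton of type $b$, as $L\to\infty$,
\begin{equation}
 \frac{S_q}{L}\longrightarrow\frac{A}{1-q}\,W_b\label{extensive}
\end{equation}
in distribution and with all moments. The random variable $W_b$ is strictly positive. Its law depends only on $b$, the gauge group and the fermion content, and is determined by the recurrence formula~(\ref{recurrence}) below. Hadronization and all higher orders enter only through one constant $A>0$, which is the same for quark and gluon jets. For $s<q$ the ratio $S_s/L$ tends to infinity in probability, and for $s>q$ it tends to zero. In particular no index above one, such as $8/7$, makes this entropy extensive.

{\it (ii) The same index governs the parton energy distribution.} As in Refs.~\cite{DMM1,DMM2}, let consecutive layers differ by a fixed factor in resolution. Equal weight for all layers means a uniform distribution of $\ln\mu$ between $\ln\Lambda$ and $\ln Q$. For $Q\to\infty$ one has $e^{-\beta_0\xi}=\ln(\mu/\Lambda)/\ln(Q/\Lambda)$, so the weight is $\beta_0e^{-\beta_0\xi}d\xi$. The number of partons per layer with energy fraction at least $x$ is therefore
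\begin{equation}
 {\cal N}(x)=\int_0^\infty d\xi\,\beta_0e^{-\beta_0\xi}\,\#\{i:x_i(\xi)\ge x\}\,.\label{N}
\end{equation}
The mean distribution $P_b(x)=-d\av{{\cal N}(x)}_b/dx$ contains neither the scale nor the coupling, and it is given exactly by
\begin{equation}
 \int_0^1dx\,x^sP_b(x)=\sum_c\left[\frac{\beta_0}{\beta_0-\Gamma(s)}\right]_{bc},\qquad s>q\,.\label{mellin}
\end{equation}
In a pure gauge theory the right-hand side is $11/[12h(s)]$. Its pole at $s=q$ produces a power law, which is present in single events as well as in the mean. With probability one,
\begin{equation}
 \lim_{x\to0}x^q{\cal N}(x)=\frac{W}{q\,\alpha_q^*}\,,\label{powerlaw}
\end{equation}
where $W$ has the law of $W_b$ and is the mean square limit of $(1-q)e^{-\beta_0\xi}S_q(\xi)$ in the same event. Thus the entropic index fixes the exponent of the spectrum, and the entropy density of the event fixes its amplitude. Eq.~(\ref{powerlaw}) is the integrated form of a spectrum $x^{-1-q}$. A $q$-exponential with that tail would have index $(2+q)/(1+q)$, which is $1.61$ for six flavors.

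{\it (iii) The Hausdorff dimension is known in closed form.} Take the distance between two lines of descent in the cascade to be the ratio of couplings $r=a(Q)/a(\mu)$ at the scale where they separate. The partons of one layer are then the balls of radius $r$, and their energies define a measure. The Hausdorff dimension of this measure, that is, the least dimension of a set carrying all the energy, is almost surely
\begin{equation}
 D=\alpha_1^*=\frac{C_F\left[(24\pi^2-65)C_A+(12\pi^2-5)N_fT_F\right]}{18\,\beta_0\,(2C_F+N_fT_F)}\,.\label{D}
\end{equation}
More generally, for each $\alpha\ge D$, the lines along which the energy decreases as $r^{\alpha+o(1)}$ form almost surely a set of Hausdorff dimension
\begin{equation}
 f(\alpha)=\min_{0<s\le1}\left[s\alpha+\Delta(s)\right].\label{f}
\end{equation}
These dimensions can be read from multiplicities of hadrons. Let ${\cal M}$ be the smallest number of hadrons that together carry a fixed fraction $\varphi\in(0,1)$ of the energy. Then, in probability and for every $\alpha>D$,
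\begin{equation}
 \frac{\ln{\cal M}}{\ln L}\to D\,,\qquad \frac{S_1}{\ln L}\to D\,,\qquad \frac{\ln\#\{i:x_i\ge L^{-\alpha}\}}{\ln L}\to f(\alpha)\,.\label{mult}
\end{equation}

The second limit shows that the Boltzmann-Gibbs entropy grows only as the logarithm of the size. Since $f(\alpha)\le q\alpha+1$, with equality at $\alpha=\alpha_q^*$, the index also has a geometric expression,
\begin{equation}
 q=\max_{\alpha\ge D}\frac{f(\alpha)-1}{\alpha}\,.
\end{equation}
Setting $\alpha=D$, where $f(D)=D$, gives $1/(1-q)\ge D$. Hence $q\to1$ when $\beta_0\to0$, and Boltzmann-Gibbs statistics is recovered at the boundary of asymptotic freedom. For $SU(3)$ with fundamental quarks, Eqs.~(\ref{explicit}) and~(\ref{D}) give the following values. The first column applies to any gauge group, and its index is the smallest possible one.
\begin{center}
\begin{tabular}{c|ccccc}
$N_f$&0&3&4&5&6\\\hline
$q$&0.544&0.582&0.596&0.612&0.630\\
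$D$&1.302&1.355&1.414&1.495&1.598
\end{tabular}
\end{center}

The energy spectrum of the hadrons in a jet cannot be a fixed $q$-exponential of finite mean with a running temperature $\lambda$. For a jet of energy $E$, such a spectrum gives $\av{Z_s}\propto(\lambda/E)^{s-1}$ for $0<s<1$ as $\lambda/E\to0$, which would make $\Delta(s)$ linear in $s$. In fact $\Delta(s)$ diverges as $s\to0$. We make no claim about the value close to $1.14$ that is fitted to transverse momentum spectra in $pp$ collisions. Those spectra also involve parton densities and hard cross sections~\cite{Wong}, and they are different observables from the ones calculated here. Our results are asymptotic, their corrections decrease only with powers of $\ln Q$, and we have not compared them with data.

In conclusion, the entropic index of a Yang-Mills cascade is determined by Eq.~(\ref{index}), which replaces the relation $1/(q-1)=\beta_0$. One number makes the entropy extensive and gives the exponent of the scale independent energy distribution. The Hausdorff dimension follows from the slope of the same anomalous dimension, and it controls the number of particles that carry the energy. Both quantities depend only on ratios of one-loop coefficients, so they are independent of the renormalization scheme, and asymptotic freedom prevents higher orders from changing them.

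\section{Method}

Throughout, $C$ denotes a constant that does not depend on $\xi$ or $L$, and ${\bf 1}=(1,1)^T$.

{\it Anomalous dimensions.} The matrix~(\ref{Gamma}) is
\begin{equation}
 \Gamma_{bc}(s)=\sum_{b\to de}\int_0^1dz\,K_{b\to de}(z)\left[\delta_{dc}z^s+\delta_{ec}(1-z)^s-\delta_{bc}\right],\label{GammaInt}
\end{equation}
and it is analytic for ${\rm Re}\,s>0$. For real $s>0$ its off-diagonal entries are positive. It therefore has two distinct real eigenvalues, with $\gamma>\Gamma_{gg}$ and $\gamma_-<\Gamma_{ff}<0$. The left and right eigenvectors $u$ and $v$ belonging to $\gamma$ are positive, and we normalize them by $u\cdot{\bf 1}=u\cdot v=1$. For $N_f=0$ we have $\gamma=\Gamma_{gg}$ and $u=v=1$.

All entries of $\Gamma'(s)$ are negative, so $\gamma'=u\Gamma'v<0$. Energy conservation gives $\Gamma(1){\bf 1}=0$, so $\gamma(1)=0$. Finally $\gamma\ge\Gamma_{gg}\to\infty$ as $s\to0$. Hence Eq.~(\ref{index}) has exactly one solution, which lies in $(0,1)$ and is not smaller than the zero of $h$. Since $\gamma_-<0$, that equation is equivalent to $\det[\beta_0-\Gamma(q)]=0$, which is Eq.~(\ref{explicit}). The tabulated roots can be checked with
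\begin{equation}
 H(3/2+d)\simeq1.280372+0.490358\,d-0.118102\,d^2+0.037318\,d^3\,.
\end{equation}
For instance, $h(0.54)=-0.0139$ and $h(0.55)=0.0211$.

At $s=1$ the eigenvectors are $v={\bf 1}$ and $u=(2C_F,N_fT_F)/(2C_F+N_fT_F)$. Using $H'(2)=\pi^2/6-5/4$ we find
\begin{equation}
 -[\Gamma'(1){\bf 1}]_g=C_A\left(\frac{2\pi^2}{3}-\frac{65}{36}\right)+\frac{11}{18}N_fT_F\,,\qquad
 -[\Gamma'(1){\bf 1}]_f=C_F\left(\frac{2\pi^2}{3}-\frac32\right).
\end{equation}
Contracting with $u$ and dividing by $\beta_0$ gives the closed form in Eq.~(\ref{D}).

{\it Factorization.} Fix $s>0$, and let $m_{b,k}$ be the $k$-th moment of the generalized fragmentation function for $Z_s$ at the scale $Q$~\cite{Elder}. Keeping a reference scale $\mu$ fixed, we use $\xi$ as the evolution variable, so that $a\propto e^{-\beta_0\xi}$ and $e^{\beta_0\xi}/L$ tends to a positive constant. By collinear factorization we mean the two relations
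\begin{align}
 \frac{dm_{b,k}}{d\xi}&=[\Gamma(ks)\,m_k]_b+B_{b,k}(m)+a\,R_{b,k}\,,\label{RG}\\
 \av{Z_s^k}_b&=m_{b,k}+a\,\tilde R_{b,k}+\text{(negative powers of $Q$)}\,,\label{matching}
\end{align}
where
\begin{equation}
 B_{b,k}(m)=\sum_{b\to cd}\int_0^1dz\,K_{b\to cd}(z)\sum_{l=1}^{k-1}\binom kl z^{ls}(1-z)^{(k-l)s}\,m_{c,l}\,m_{d,k-l}\,.
\end{equation}
The remainders $R$ and $\tilde R$ are linear combinations of products $m_{c_1,l_1}\cdots m_{c_n,l_n}$ with $l_1+\dots+l_n=k$, whose coefficients stay bounded as $a\to0$. The moments are finite at the reference scale.

This is the form of the evolution and matching equations of Refs.~\cite{Elder,Jaarsma,Chen}. A splitting into $n$ partons replaces $Z_s$ by $\sum_jz_j^sZ_s^{(j)}$, whose $k$-th power contains only products of total degree $k$. The kernels are known explicitly through next-to-leading order~\cite{Chen}. That this form persists at every order is the standard factorization hypothesis, and it is our only assumption about hadrons. We use no other property of the remainders, and we do not assume that the $m_{b,k}$ are positive. If flavors are distinguished, $\Gamma$ acquires only the additional eigenvalue $\Gamma_{ff}<0$, and the arguments below are unchanged.

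{\it Limits of the moments.} We use Levinson's theorem~\cite{Eastham}. If $M$ is a constant diagonalizable matrix and $\int^\infty\|E(\xi)\|d\xi<\infty$, then $y'=(M+E)y$ has a basis of solutions $e^{\lambda_j\xi}[v_j+o(1)]$, where $\lambda_j$ and $v_j$ are the eigenvalues and eigenvectors of $M$. For $k=1$, Eq.~(\ref{RG}) is of this type, with $E=O(e^{-\beta_0\xi})$. Hence, for every $s>0$, there is a real constant $A_s$ such that
\begin{equation}
 e^{-\gamma(s)\xi}m_1\to A_sv\,,\qquad\text{and thus}\qquad\av{Z_s}\le CL^{\Delta(s)}\,.\label{first}
\end{equation}

Now let $0<s<1$. If $A_s$ vanished, $m_1$ would be a combination of the solutions with negative exponents. Then $\av{Z_s}$ would tend to zero, by Eq.~(\ref{matching}). But energy conservation gives $Z_s\ge1$ in every event. This excludes $A_s=0$ as well as $A_s<0$, so $A_s>0$ for any hadronization.

For $k\ge2$ put $y_k=e^{-k\gamma(s)\xi}m_k$, and suppose that $y_1,\dots,y_{k-1}$ converge. Because all terms in Eq.~(\ref{RG}) have degree $k$,
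\begin{equation}
 \frac{dy_k}{d\xi}=\left[\Gamma(ks)-k\gamma(s)+O(e^{-\beta_0\xi})\right]y_k+B_k(y)+o(1)\,.
\end{equation}
We have $\gamma(s)>0$, so $\gamma(ks)<\gamma(s)<k\gamma(s)$, and the constant matrix has only negative eigenvalues. By Gr\"onwall's inequality the propagator of the homogeneous equation decays exponentially. The source converges, so $y_k$ tends to the stationary point. By induction,
\begin{equation}
 e^{-k\gamma(s)\xi}m_{b,k}\to A_s^k\,w_{b,k}\,,\label{limit}
\end{equation}
where
\begin{equation}
 w_1=v\,,\qquad\left[k\gamma(s)-\Gamma(ks)\right]w_k=B_k(w)\,.\label{recurrence}
\end{equation}
This step does not use the sign of $A_s$. A recurrence of the same type describes multiplicity fluctuations at fixed coupling~\cite{Dok,DH}.

The numbers $w_{b,k}$ are positive, since $[k\gamma(s)-\Gamma(ks)]^{-1}=\int_0^\infty e^{-k\gamma(s)\xi}e^{\xi\Gamma(ks)}d\xi$ has positive entries. To bound them, let $c_k=\max_bw_{b,k}/k!$. For $ks\ge1$ the row sums of $\Gamma(ks)$ are not positive, so $[\Gamma(ks)w_k]_b\le0$ at the index $b$ where the maximum is attained. At that index Eq.~(\ref{recurrence}) gives
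\begin{equation}
 k\gamma(s)\,c_k\le J\sum_{l=1}^{k-1}c_lc_{k-l}\,,\qquad J=\max_b\sum_{b\to cd}\int_0^1dz\,K_{b\to cd}\,z^s(1-z)^s<\infty\,.
\end{equation}
Enlarging the constant to cover the finitely many remaining $k$, we have $c_k\le C\sum_lc_lc_{k-l}$ for all $k\ge2$. Comparison with the recurrence for Catalan numbers gives $c_k\le(4C)^{k-1}c_1^k$. A law with moments $w_{b,k}$ thus has a finite exponential moment, and is determined by them.

{\it The cascade and the limit variable.} The cascade is a homogeneous multitype fragmentation in the sense of Ref.~\cite{Bertoin}. Such a process exists when the splitting rates integrate the fraction of energy that is not retained by a leading daughter of the parent's type. The rates~(\ref{K}) satisfy this condition, because their only singularity is the simple pole for soft gluons.

Let $b_i$ be the type of parton $i$. For any weights $t_g,t_f$, the moments of $\sum_it_{b_i}x_i^s$ obey Eq.~(\ref{RG}) with $R=0$ and $m_{b,k}(0)=t_b^k$, so that $A_s=u\cdot t$. To see this, erase every daughter that takes a fraction less than $\delta$ of its parent, together with its descendants. Partons then multiply at a bounded rate and all moments are finite. Their backward equation is Eq.~(\ref{RG}), with the terms of the erased daughters omitted. As $\delta\to0$ the coefficients converge, and the moments converge by monotone convergence for $t\ge0$, and by dominated convergence for general $t$.

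In particular $\av{Z_s(\xi)}_b=[e^{\xi\Gamma(s)}{\bf 1}]_b$. For $s=1$ this shows that no energy is lost. It also shows that $\gamma(s)=\lim\xi^{-1}\ln\av{Z_s(\xi)}$ is convex, by H\"older's inequality.

For $0<s<1$ the branching property makes
\begin{equation}
 W(\xi)=e^{-\gamma(s)\xi}\sum_iv_{b_i}x_i^s(\xi)
\end{equation}
a positive martingale, of the kind familiar from branching random walks~\cite{Biggins}. By Eq.~(\ref{limit}) with $t=v$, it is bounded in every $L^k$. It therefore converges, almost surely and in every $L^k$, to a variable $W$ with moments $w_{b,k}$. For $s=q$ its law is that of the variable $W_b$ in Eq.~(\ref{extensive}). Taking $t={\bf 1}-v$, for which $A_s=0$, Eq.~(\ref{limit}) with $k=2$ shows that $e^{-\gamma(s)\xi}Z_s(\xi)\to W$ in mean square.

For each $\xi$ we have, almost surely,
\begin{equation}
 W=e^{-\gamma(s)\xi}\sum_ix_i^s(\xi)\,W^{(i)}\,,\label{branch}
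\end{equation}
where the $W^{(i)}$ are the conditionally independent limits for the cascades started by the partons at $\xi$. Indeed, Fatou's lemma bounds the right-hand side by $W$, and the two sides have the same mean. The total splitting rate is infinite and energy is conserved, so there are infinitely many partons at any $\xi>0$. Each $W^{(i)}$ has positive mean, so it vanishes with a probability that is bounded away from one. Hence $W>0$ almost surely.

{\it Extensivity.} By Eqs.~(\ref{matching}) and~(\ref{limit}), for $0<s<1$ all moments of the hadronic variable $L^{-\Delta(s)}Z_s$ converge to those of a positive multiple of $W$. The limit is determined by its moments, so convergence also holds in distribution. For $s=q$ we have $\Delta=1$, and this is Eq.~(\ref{extensive}). For $s<q$ we have $\Delta(s)>1$ and $W>0$, so $S_s/L\to\infty$ in probability. For $q<s<1$ we have $\Delta(s)<1$, so $S_s/L\to0$. The same follows for $s\ge1$, because $S_s$ decreases with $s$. This proves~(i).

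{\it The power law.} Exponential growth observed over an exponentially distributed time is a known source of power laws~\cite{Reed}, and laws of large numbers of a similar kind are known for branching and fragmentation processes~\cite{Nerman,BM}. We give a direct proof, which uses the complex martingale argument of Ref.~\cite{Biggins}.

Let ${\bf Z}_s(\xi)$ be the row vector whose component $c$ is the sum of $x_i^s$ over partons of type $c$, and define
\begin{equation}
 I(s)=\int_0^\infty d\xi\,e^{-\beta_0\xi}\,{\bf Z}_s(\xi)\,,\qquad\text{so that}\qquad\int x^s\left[-d{\cal N}(x)\right]=\beta_0\,I(s)\cdot{\bf 1}\,.
\end{equation}
For ${\rm Re}\,s>q$ the integral converges absolutely, in the mean and hence almost surely. Taking its mean gives Eq.~(\ref{mellin}).

Put $\rho_s(\xi)={\bf Z}_s(\xi+1)-{\bf Z}_s(\xi)e^{\Gamma(s)}$. A shift of the integration variable gives
\begin{equation}
 I(s)\left[e^{\beta_0}-e^{\Gamma(s)}\right]=Y(s)\equiv\int_0^\infty d\xi\,e^{-\beta_0\xi}\rho_s(\xi)+e^{\beta_0}\int_0^1d\xi\,e^{-\beta_0\xi}\,{\bf Z}_s(\xi)\,.\label{Y}
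\end{equation}
Given the cascade up to $\xi$, the vector $\rho_s(\xi)$ is a sum of independent centered terms, one for each parton. For $\sigma={\rm Re}\,s\ge q/2$, the term of parton $i$ has variance at most $x_i^{2\sigma}\max_b\langle Z_{q/2}(1)^2\rangle_b$. Therefore
\begin{equation}
 \av{\|\rho_s(\xi)\|^2}\le C\av{Z_{2\sigma}(\xi)}\le C\av{Z_q(\xi)}\le C'e^{\beta_0\xi}\,,
\end{equation}
uniformly in $s$. By Cauchy's formula, the supremum of $\|\rho_s(\xi)\|$ over a closed disc in ${\rm Re}\,s>q/2$ is bounded by a constant times its integral over a slightly larger circle. The mean of that supremum is thus $O(e^{\beta_0\xi/2})$. Consequently the first integral in $Y(s)$ converges locally uniformly, almost surely, and the same holds for the second. So $Y(s)$ is almost surely analytic for ${\rm Re}\,s>q/2$.

For $s=q+i\omega$ with $\omega\ne0$, Eq.~(\ref{GammaInt}) gives ${\rm Re}\,\Gamma_{bb}(s)<\Gamma_{bb}(q)$, and $|\Gamma_{bc}(s)|\le\Gamma_{bc}(q)$ for $b\ne c$. Apply Gershgorin's theorem to the matrix $\Gamma_{bc}(s)v_c/v_b$, with $v=v(q)$. It shows that every eigenvalue of $\Gamma(s)$ has real part less than $\beta_0$. The bracket in Eq.~(\ref{Y}) is therefore invertible on the line ${\rm Re}\,s=q$, except at $s=q$. There its inverse has a simple pole, with residue $e^{-\beta_0}v\,u^T/|\gamma'(q)|$. Moreover,
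\begin{equation}
 Y(q)\cdot v=e^{\beta_0}\left\{\int_0^\infty d\xi\left[W(\xi+1)-W(\xi)\right]+\int_0^1d\xi\,W(\xi)\right\}=e^{\beta_0}\,W\,.
\end{equation}
Thus, in almost every event, $\beta_0I(s)\cdot{\bf 1}$ has only one singularity on that line, a simple pole at $s=q$ with residue $W/\alpha_q^*$.

We now use the Wiener-Ikehara theorem~\cite{Korevaar}. Let $F$ be non decreasing, let $\int_0^\infty e^{-sy}dF(y)$ converge for ${\rm Re}\,s>q>0$, and suppose that it differs from $c/(s-q)$ by a function that extends continuously to ${\rm Re}\,s\ge q$. Then $e^{-qy}F(y)\to c/q$. Applied event by event to $F(y)={\cal N}(e^{-y})$, this gives Eq.~(\ref{powerlaw}). Applied to Eq.~(\ref{mellin}), it gives the same law for the mean, with $W$ replaced by $v_b$. This proves~(ii).

{\it Multiplicities and dimensions.} We follow the usual large deviation route to multifractal spectra, which was applied to fragmentations with one type in Ref.~\cite{Berestycki}. Write $r=1/L$ for hadrons and $r=e^{-\beta_0\xi}$ for the cascade. In both cases $\av{Z_s}\le Cr^{-\Delta(s)}$ for every $s>0$. The function $\Delta$ is convex and analytic, and it diverges at $0$. So every $\alpha\ge D$ equals $\alpha_s^*$ for some $s\in(0,1]$, and then $f(\alpha)=s\alpha+\Delta(s)$.

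Fix such a pair and $\eta>0$, and call a particle {\it typical} if $r^{\alpha+\eta}\le x_i\le r^{\alpha-\eta}$. For small $\theta>0$, a particle above this window obeys $x_i^s\le x_i^{s+\theta}r^{-\theta(\alpha-\eta)}$, and one below it obeys $x_i^s\le x_i^{s-\theta}r^{\theta(\alpha+\eta)}$. Since $\Delta(s\pm\theta)=\Delta(s)\mp\theta\alpha+O(\theta^2)$, there is $\kappa>0$ such that
\begin{equation}
 \Big\langle\sum_{i\ \text{not typical}}x_i^s\Big\rangle\le Cr^{-\Delta(s)+\kappa}\,.\label{window}
\end{equation}
For any $\alpha'>0$ we also have
\begin{equation}
 \av{\#\{i:x_i\ge r^{\alpha'}\}}\le r^{-s\alpha'}\av{Z_s}\le Cr^{-s\alpha'-\Delta(s)}\,.\label{count}
\end{equation}

Consider hadrons first. For $s=1$, Eq.~(\ref{window}) says that typical hadrons carry a fraction of the energy that tends to one in probability. With probability tending to one, therefore, $\frac12\varphi L^{D-\eta}\le{\cal M}\le L^{D+\eta}$. This is the first limit in Eq.~(\ref{mult}). For the second, Jensen's inequality gives
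\begin{equation}
 -\frac{\ln Z_{1+\theta}}{\theta}\le S_1\le\frac{\ln Z_{1-\theta}}{\theta}\,.
\end{equation}
By Markov's inequality, $\ln Z_{1\pm\theta}\le[\Delta(1\pm\theta)+\theta^2]\ln L$ with probability tending to one, and it remains to let $\theta\to0$.

For the third limit, Eq.~(\ref{count}) gives the upper bound. For the lower bound take $s<1$. Then $L^{-\Delta(s)}Z_s$ has a strictly positive limit in distribution. By Eq.~(\ref{window}), typical hadrons supply at least half of $Z_s$ with probability tending to one, and each supplies at most $L^{-s(\alpha-\eta)}$. Hence, with probability tending to one, at least $L^{f(\alpha)-2\eta}$ hadrons have $x_i\ge L^{-\alpha-\eta}$. Replacing $\alpha$ by $\alpha-\eta$ and using the continuity of $f$ completes the proof of Eq.~(\ref{mult}).

In the cascade, a line of descent is a nested sequence of partons at $\xi=n=0,1,2,\dots$. Restricting to integer layers changes distances by a bounded factor, so it does not affect dimensions. Let ${\cal E}_\alpha$ be the set of lines along which $\ln x/\ln r\to\alpha$. For any $n_0$, it is covered by the partons in layers $n\ge n_0$ with $x_i\ge r^{\alpha+\eta}$. By Eq.~(\ref{count}), the sum of the $d$-th powers of their diameters has a finite mean whenever $d>f(\alpha)+\eta$. This sum tends to zero almost surely as $n_0\to\infty$, so $\dim_H{\cal E}_\alpha\le f(\alpha)$.

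For the opposite inequality, give the ball of parton $i$ the mass $r^{\Delta(s)}x_i^sW^{(i)}$. By Eq.~(\ref{branch}) these masses are consistent and define a measure $\nu_s$ of total mass $W>0$. For $s=1$ we set $W^{(i)}=1$, and $\nu_1$ is the energy measure. In each layer, the partons that are not typical have mean total mass $O(r^\kappa)$, by Eq.~(\ref{window}). Those with $W^{(i)}>r^{-\eta}$ have mean total mass $O(r^\eta)$, because $W$ has a finite second moment. Both bounds are summable over $n$.

By the Borel-Cantelli lemma, almost surely, $\nu_s$-almost every line avoids both classes for all large $n$. Letting $\eta\to0$ along a sequence shows that $\nu_s$ is carried by ${\cal E}_\alpha$. It also shows that, for each $\eta>0$, all small enough balls around $\nu_s$-almost every line have mass at most $r^{f(\alpha)-2\eta}$. By the mass distribution principle~\cite{Falconer}, every set of positive $\nu_s$-measure then has Hausdorff dimension at least $f(\alpha)$. Thus $\dim_H{\cal E}_\alpha=f(\alpha)$, and the case $s=1$ shows that the energy measure has dimension $f(D)=D$. This proves~(iii).

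\end{document}
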